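\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Y}{{\mathcal Y}}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multinets which are not limits of nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $d \ge 8$ the complex projective plane contains a
$(3,d)$-multinet, with all lines of multiplicity one, which is not a limit
of $(3,d)$-nets. This disproves a conjecture of Falk and Yuzvinsky.
The examples belong to a series found by Bartz and Yuzvinsky, and we
describe all their small deformations. The members of this series having
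degree at most seven are limits of nets, for which we give equations.
Among these are nets of order seven which do not realize a group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_1,F_2,F_3$ be pairwise coprime forms of degree $d$ in three complex
variables, each a product of linear forms, such that
$$F_1+F_2+F_3=0.$$
We call $(F_1,F_2,F_3)$ a {\it split triple}. The lines of the curve
$F_k=0$ form its $k$-th {\it class} and the common zeros of the $F_k$ are
its {\it base points}. A split triple is a {\it $(3,d)$-net} if it has $d^2$
distinct base points. It is a {\it $(3,d)$-multinet} if any two lines of
a class can be joined by a chain of lines of this class in which
consecutive lines meet away from the base points. A multinet is
{\it light} if the $F_k$ have no multiple factors. These notions can also
be defined by incidences alone, and they govern the first resonance
variety of the complement to an arrangement (cf. \cite{LY}, \cite{FY}).

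When a net varies, some of its lines and base points may come together,
and this is the usual source of multinets. Falk and Yuzvinsky noted that
combinatorially every multinet results from a net by gluing of this kind,
and conjectured that the gluing can always be carried out by a deformation
in $\PP^2$ (cf. \cite{FY}, Remark 4.11). Let us say that a $(3,d)$-multinet
is a {\it limit of nets} if there is a sequence of $(3,d)$-nets whose
classes converge, as divisors, to its classes. The conjecture is that
every multinet has this property. Our purpose is to prove the following:

\begin{theorem}\label{main}
For every $d \ge 8$ there exists a light $(3,d)$-multinet in $\PP^2$ which
is not a limit of nets. It can be chosen so that all its base points but
one are simple.
\end{theorem}

The difficulty is that there is no list of nets with which a given
multinet could be compared. Classification results are available for nets
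whose Latin square is the table of a group (cf. \cite{Y}, \cite{KNP}), for
light multinets labeled by a group (cf. \cite{KN}), and in small degrees
(cf. \cite{St}, \cite{U}, \cite{BN}). Our argument is local and does not
use them.

Let us describe where the examples come from. Throughout the paper, in
formulas containing all three indices, $(i,j,k)$ is a cyclic permutation
of $(1,2,3)$. Pereira and Yuzvinsky \cite{PY} considered the identity
\begin{equation}\label{monomial}
\sum_{k=1}^3 (x_k^n-w^n)(x_i^n-x_j^n)=0
\end{equation}
on $\PP^3$. Its restriction to a general plane is a net of degree $2n$.
Its restriction to the plane $w=0$ is the multinet with classes
$x_k^n(x_i^n-x_j^n)$, and by moving the plane one sees that this multinet
is a limit of nets. Suppose, however, that the plane contains the line
$x_1=x_2=x_3$. Then the three summands of (\ref{monomial}) acquire a common
factor. Bartz and Yuzvinsky observed that after its removal one gets
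a multinet of smaller degree (cf. \cite{BY}, \cite{B}). Moving the plane
away from this line restores the degree $2n$, and so does not
produce nets of the degree we need.

Explicitly, let $x,z,w$ be coordinates on $\PP^2$, let $n \ge 2$ and let
$c=(c_1,c_2,c_3)$ be a triple of distinct complex numbers. Put
$x_i=x+c_iz$, denote by $K$ the greatest common divisor of the binary
forms $x_i^n-x_j^n$, and let
\begin{equation}\label{definition}
H_k=x_k^n-w^n, \qquad G_k=\frac{x_i^n-x_j^n}{K}, \qquad F_k=H_kG_k.
\end{equation}
The degree $\kappa$ of $K$ is $1$ or $2$, and $M(n,c)=(F_1,F_2,F_3)$ is
a light multinet of degree $d=2n-\kappa$ (cf. section \ref{series}).
Theorem \ref{main} is a consequence of the following more precise
statement.

\begin{theorem}\label{sharp}
The multinet $M(n,c)$ is a limit of nets if and only if $n \le 4$ or,
equivalently, $d \le 7$.
\end{theorem}

For $n \ge 5$ we show in section \ref{rigiditysection} that every split
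triple close to $M(n,c)$ belongs to the same series. This cannot be seen
on the tangent space: there are first order deformations leading out of
the series, and we prove that they are obstructed in the second order.
The facts about products of linear forms needed for this are collected in
section \ref{splitforms}. Section \ref{examples} contains the nets which
converge to $M(n,c)$ for $n \le 4$.

A word on the scope of these results. The conjecture reappears as
Problem 2 in \cite{BY}, where all multinets derived from (\ref{monomial})
are counted as deformations of nets. By theorem \ref{sharp}, this is
correct only if one is allowed to start with nets of larger degree and to
discard the lines common to the three classes in the limit. Whether every
multinet can be reached in this wider sense is a question which we do not
answer.

\section{Multinets obtained by removing a common factor}\label{series}

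We begin with the standard description of a base point (cf. \cite{FY}).

\begin{lemma}\label{basepoint}
At a base point $p$ of a split triple the three curves $F_k=0$ have the same
multiplicity $m_p$, and any two of them have intersection number $m_p^2$.
In particular, a split triple is a net if and only if its three curves have
no common singular point.
\end{lemma}

\begin{proof}
The initial form of $F_k$ at $p$ is, up to a constant, the product of the
factors of $F_k$ vanishing at $p$. So the initial forms are pairwise
coprime and have positive degrees. Those of them which have the smallest
degree add up to zero, and hence all three have the same degree. The claim
about intersection numbers holds since the curves have no common tangent.
\end{proof}

We call $m_p$ the multiplicity of $p$, and say that $p$ is simple if
$m_p=1$. The next statement is due to Bartz and Yuzvinsky \cite{BY}.
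We include a proof in order to fix the coordinates. Let $O$ be the point
$x=z=0$ and let $P_k$ be the point $x_k=w=0$.

\begin{prop}\label{structure}
a) Either $\kappa=1$ and $K=z$, or $\kappa=2$. In the second case, after
a linear change of $x,z$, one has $K=xz$ and $c_1^n=c_2^n=c_3^n=1$.

b) $M(n,c)$ is a light multinet of degree $2n-\kappa$. The point $O$ is
a base point of multiplicity $m=n-\kappa \ge 1$, and all other base points
are simple.
\end{prop}

\begin{proof}
The forms $x_i^n-x_j^n$ have no multiple factors and are divisible by $z$.
A common root with $z=1$ satisfies $|x+c_1|=|x+c_2|=|x+c_3|$, and there is
at most one complex number equidistant from three distinct ones. If
a common root of this kind exists, we move it to $x=0$. Then the numbers
$c_i^n$ are equal and non-zero, and we rescale $z$ so that they become $1$.
This proves a), and shows that $n \ge 3$ when $\kappa=2$.

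The $3n$ lines $x_k=\xi w$, $\xi^n=1$, are distinct and do not contain $O$.
The binary forms $G_k$ add up to zero and have no common factor, so they
are pairwise coprime. Together with (\ref{monomial}) this shows that
$M(n,c)$ is a split triple without multiple lines, and that $O$ has
multiplicity $m$. Let $p \ne O$ be a base point. At most one of the $G_k$
vanishes at $p$. The curve $H_k=0$ is singular only at $P_k$, and the
points $P_k$ are distinct. Hence at least one of the curves $F_k=0$ is
smooth at $p$, and $p$ is simple by lemma \ref{basepoint}.

Finally, a line of $H_k=0$ and a line of $G_k=0$ meet at a singular point
of $F_k=0$ different from $O$. By what we just proved it is not a base
point. This gives the chains required in the definition of a multinet.
\end{proof}

Both cases occur for every $n \ge 3$. One has $\kappa=1$ for
$c=(-1,0,1)$, and $\kappa=2$ when the $c_i$ are distinct $n$-th roots of
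unity.

\begin{remark}\label{partition}
For $m \ge 2$ the lines of $M(n,c)$ can be divided into the classes of
a split triple in only one way. Indeed, at most one line of $G_k=0$
contains $P_k$. Each of the others meets every line of $H_k=0$ at a double
point of the whole arrangement, and a double point cannot be a base point.
So all these lines lie in one class. Then at most two classes pass through
$P_k$, so $P_k$ is not a base point either, and the remaining line, if there
is one, lies in the same class. Consequently theorem \ref{main} stays true
if one asks only for convergence of the unions of all lines.
\end{remark}

\section{Second order deformations of products of linear forms}
\label{splitforms}

Denote by $S_e$ the space of ternary forms of degree $e$ and by
$\Sigma_e \subset S_e$ the set of non-zero products of linear forms.

\begin{lemma}\label{tangent}
Let $u,v,y$ be coordinates on $\PP^2$ and let $P(u,v)$ be a binary form of
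degree $e \ge 1$ without multiple factors. Then $\Sigma_e$ is a submanifold
of $S_e$ near $P$. Its tangent space at $P$ consists of the forms lying in
the ideal $(u,v)^{e-1}$, i.e. having degree at most one in $y$.
\end{lemma}

\begin{proof}
Let $P=\ell_1 \cdots \ell_e$. The differential of the multiplication map
takes $(\dot\ell_1,\dots,\dot\ell_e)$ to $\sum \dot\ell_a P/\ell_a$. If this
sum is a multiple of $P$, then restriction to $\ell_a=0$ shows that
$\dot\ell_a$ is a multiple of $\ell_a$. So the map
$\PP(S_1)^e \rightarrow \PP(S_e)$ is an immersion at
$(\ell_1,\dots,\ell_e)$. By compactness and uniqueness of factorization, the
factors of an element of $\Sigma_e$ close to $P$ are, in a suitable order,
close to the $\ell_a$. This gives the first claim. The second follows since
the $P/\ell_a$ form a basis of the binary forms of degree $e-1$.
\end{proof}

For a curve in a vector space we write its expansion as
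$P+t\dot P+t^2\ddot P+\cdots$. Recall that if the curve lies in
a submanifold, then $\ddot P$ is determined by $\dot P$ modulo the tangent
space at $P$. So it suffices to know one curve with each given velocity.
Such curves are supplied by the following expansion of a circulant
determinant.

\begin{lemma}\label{circulant}
Let $n \ge 5$. Modulo terms of degree at least three in $B,C$ one has
\begin{multline*}
\prod_{\xi^n=1}(U-\xi V+\xi^{-1}B-\xi^2C)
=U^n-V^n+n\,(BU^{n-2}V-CUV^{n-2})\\
+\frac{n(n-3)}{2}\,(B^2U^{n-4}V^2-C^2U^2V^{n-4}).
\end{multline*}
\end{lemma}

\begin{proof}
The product does not change when every $\xi$ is multiplied by a fixed
$n$-th root of unity. Hence a monomial $U^pV^qBC$ can occur only if $n$
divides $q+1$, which is impossible for $0 \le q \le n-2$. It remains to treat
the cases $C=0$ and $B=0$. For $C=0$ write $U=r_1+r_2$ with $r_1r_2=-BV$.
The factors become $(r_1-\xi V)(1+\xi^{-1}B/r_1)$, and the product equals
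$r_1^n+r_2^n-V^n-(-B)^n$. Now apply Waring's formula
$$r_1^n+r_2^n=U^n-nU^{n-2}r_1r_2+\frac{n(n-3)}{2}U^{n-4}(r_1r_2)^2-\cdots.$$
The case $B=0$ reduces to this one, because
$U-\xi V-\xi^2C=-\xi(V-\xi^{-1}U+\xi C)$ and $\prod(-\xi)=-1$.
\end{proof}

To pass from second order calculations to actual deformations we use the
usual Kuranishi reduction, in the following form.

\begin{lemma}\label{kuranishi}
Let $\Phi$ be a holomorphic map from a complex manifold $\M$ to a finite
dimensional vector space, let $\Y \subset \Phi^{-1}(0)$ be a submanifold of
$\M$ and let $y_0 \in \Y$. Assume that:

a) $\dim \Ker d\Phi_y$ is constant for $y \in \Y$ close to $y_0$;

b) $\Ker d\Phi_{y_0}=T_{y_0}\Y \oplus N$, and no non-zero vector of $N$ is
the velocity of a holomorphic curve $\phi$ in $\M$ with $\phi(0)=y_0$ and
$\Phi(\phi(t))=O(t^3)$.

\noindent Then $\Phi^{-1}(0)=\Y$ in a neighborhood of $y_0$.
\end{lemma}

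\begin{proof}
Let $\pi$ be a linear projection onto the image of $d\Phi_{y_0}$. Near $y_0$
the zero set $\M'$ of $\pi \circ \Phi$ is a manifold which contains
$\Phi^{-1}(0)$ and has tangent space $\Ker d\Phi_{y_0}$ at $y_0$. For
$y \in \Y$ the space $\Ker d\Phi_y$ lies in $T_y\M'$, and by a) it is equal
to it. So $\Phi|_{\M'}$ vanishes along $\Y$ together with its differential.
Choose coordinates $(y,e)$ on $\M'$ in which $\Y$ is given by $e=0$ and $N$
is tangent to $y=y_0$. Then
$$\Phi(y,e)=Q_y(e)+O(|e|^3),$$
where $Q_y$ is a quadratic map depending continuously on $y$. Applying b)
to the curves $(y_0,te)$ we see that $Q_{y_0}$ has no zeros on the unit
sphere. Hence $|\Phi(y,e)| \ge \delta|e|^2$ near $(y_0,0)$ for some
$\delta>0$.
\end{proof}

\section{Deformations of the multinets $M(n,c)$}\label{rigiditysection}

In this section $n \ge 5$, and the coordinates are chosen as in proposition
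\ref{structure}. Our goal is the following description of the split triples
near $M(n,c)$.

\begin{theorem}\label{rigidity}
Let $n \ge 5$. Every split triple of degree $2n-\kappa$ which is sufficiently
close to $M(n,c)$ is obtained by a linear change of coordinates from
$M(n,c')$, where $c'$ is close to $c$ and has the same $\kappa$.
If $\kappa=2$ one can take $c'=c$. In particular, every such triple has a base
point of multiplicity $n-\kappa$.
\end{theorem}

We first solve the equations which will appear as the obstruction. Call
a triple of linear forms $\lambda_1,\lambda_2,\lambda_3$ {\it admissible} if
$$
\lambda_i=e_iz \quad (\kappa=1), \qquad\qquad
\lambda_i=\alpha x+\beta c_i^2z \quad (\kappa=2)
$$
for some constants $e_i$, respectively $\alpha,\beta$. In both cases
\begin{equation}\label{admissible}
\lambda_i=\alpha x_i+e_iz,
\end{equation}
where $\alpha=0$ for $\kappa=1$ and $e_i=\beta c_i^2-\alpha c_i$ for
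$\kappa=2$. An admissible triple with $e_1=e_2=e_3=0$ is zero. For
$i \ne j$ define the numbers $p_{ij},q_{ij}$ and the linear form
$\Lambda_{ij}$ by
$$\lambda_i=p_{ij}x_i+q_{ij}x_j, \qquad
\Lambda_{ij}=p_{ij}\lambda_i+q_{ij}p_{ji}x_i.$$

\begin{lemma}\label{obstruction}
Let $(\lambda_i)$ be an admissible triple, let $\nu_1,\nu_2,\nu_3$ be linear
forms in $x,z$, and let $\epsilon$ be a constant, equal to zero if
$\kappa=1$. Assume that for all $i \ne j$
\begin{equation}\label{key}
x_i^{n-3}(\nu_i-\Lambda_{ij})-x_j^{n-3}(\nu_j-\Lambda_{ji})
=\epsilon\,\frac{x_i^n-x_j^n}{K}.
\end{equation}
Then $\epsilon=0$ and $\lambda_1=\lambda_2=\lambda_3=0$.
\end{lemma}

\begin{proof}
We expand both sides in monomials in $x_i,x_j$. One has
$$z=\frac{x_i-x_j}{c_i-c_j}, \qquad x=\frac{c_ix_j-c_jx_i}{c_i-c_j},
\qquad p_{ij}=\alpha+\frac{e_i}{c_i-c_j}.$$
For $\kappa=2$ it follows that
\begin{equation}\label{quotient}
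\frac{x_i^n-x_j^n}{xz}=-\frac{(c_i-c_j)^2}{c_j}\sum_{r=0}^{n-2}
\Big(1+\frac{c_i}{c_j}+\dots+\frac{c_i^r}{c_j^r}\Big)x_i^{n-2-r}x_j^r.
\end{equation}
Since $n \ge 5$, the second term on the left of (\ref{key}) does not contain
$x_i^{n-3}x_j$. The coefficient of $x_j$ in a linear form, multiplied by
$c_j-c_i$, is the value of this form at $(x,z)=(-c_i,1)$. So comparison of
the coefficients of $x_i^{n-3}x_j$ gives
\begin{equation}\label{independent}
\nu_i(-c_i,1)-\alpha e_i=\frac{e_i^2}{c_i-c_j}
+\epsilon\,\frac{(c_i-c_j)^3(c_i+c_j)}{c_j^2},
\end{equation}
with the last term omitted if $\kappa=1$. The left hand side is the same
for the two possible values of $j$. If $\epsilon=0$ this forces $e_i=0$ for
all $i$. Hence it remains to prove that $\epsilon=0$ when $\kappa=2$.

Put $E_i=e_i^2/c_i^3$ and $[\theta]=\theta-\theta^{-1}$. Dividing
(\ref{independent}) by $c_i^2$ we find that
$$R_i(\theta)=\frac{E_i}{1-\theta}+\epsilon\,(2[\theta]-[\theta^2])$$
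takes the same value at the two points $\theta=c_j/c_i$, $j \ne i$.

Suppose first that $n \ge 6$ and $\epsilon \ne 0$. The monomial
$x_i^{n-4}x_j^2$ does not occur on the left of (\ref{key}). By
(\ref{quotient}), all ratios $c_j/c_i$ with $j \ne i$ are then primitive cube
roots of unity. If $\omega$ is such a root, we have
$$0=R_i(\omega)-R_i(\omega^2)=(\omega-\omega^2)(E_i/3+6\epsilon).$$
Thus $e_i^2=-18\epsilon c_i^3$ is non-zero and independent of $i$. On the
other hand $\sum c_i=\sum c_i^2=0$, so $e_1+e_2+e_3=0$. Three numbers
with the same non-zero square cannot add up to zero, a contradiction.

Now let $n=5$. Any three fifth roots of unity can be arranged in a geometric
progression. So, after renumbering and rescaling $z$, we have
$c=(\zeta^{-1},1,\zeta)$ with $\zeta$ a primitive fifth root of unity. Let
$\tau=\zeta+\zeta^{-1}$. Then $\tau^2+\tau=1$, $[\zeta^2]=\tau[\zeta]$ and
$[\zeta^4]=-[\zeta]$. For a primitive fifth root $\theta$ one has
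$$\frac{1}{1-\theta}=\frac12+\frac{3[\theta]+[\theta^2]}{10}.$$
Therefore the equations $R_2(\zeta)=R_2(\zeta^{-1})$,
$R_1(\zeta)=R_1(\zeta^2)$ and $R_3(\zeta^{-1})=R_3(\zeta^{-2})$ become
$$(3+\tau)E_2+10(2-\tau)\epsilon=0, \qquad
(4-2\tau)E_i+10(1-3\tau)\epsilon=0 \quad (i=1,3),$$
that is
\begin{equation}\label{five}
E_2=-10\tau^2\epsilon, \qquad E_1=E_3=5\tau\epsilon.
\end{equation}
Since $E_i=\beta^2c_i-2\alpha\beta+\alpha^2c_i^{-1}$, the equality $E_1=E_3$
gives $\alpha=\pm\beta$. If $\alpha=\beta$ then $E_2=0$. If $\alpha=-\beta$
then $E_2=4\beta^2$ and $E_1=(2+\tau)\beta^2$, so that (\ref{five}) yields
$0=E_2+2\tau E_1=(6+2\tau)\beta^2$, and again $E_2=0$. In both cases
$\epsilon=0$ by (\ref{five}).
\end{proof}

\begin{proof} (of theorem \ref{rigidity})
{\it Step 1. The factor $K$ deforms with the triple.}
Let $(F_1',F_2',F_3')$ be a split triple close to $M(n,c)$. Grouping the
linear factors, write $F_k'=H_k'G_k'$ with $H_k' \in \Sigma_n$ close to $H_k$
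and $G_k' \in \Sigma_m$ close to $G_k$. The common zeros of $G_1',G_2'$ are
close to $O$, and so $H_3'$ does not vanish at them. Since $H_3'G_3'$ lies in
the ideal $(G_1',G_2')$, the form $G_3'$ vanishes on the scheme
$G_1'=G_2'=0$. By Noether's $AF+BG$ theorem it is a linear combination of
$G_1'$ and $G_2'$, and the coefficients are close to $-1$. After moving
constants close to $1$ between $G_k'$ and $H_k'$, we may assume that
$G_1'+G_2'+G_3'=0$. Then
$$G_1'(H_3'-H_1')=G_2'(H_2'-H_3').$$
As $G_1',G_2'$ are coprime, there is $K' \in S_{\kappa}$, close to $K$,
such that
\begin{equation}\label{system}
H_i'-H_j'=K'G_k' \qquad (k=1,2,3).
\end{equation}

Let $\M$ be a small neighborhood of $y_0=((H_k),(G_k),K)$ in
$\Sigma_n^3 \times \Sigma_m^3 \times S_{\kappa}$. It is a manifold by lemma
\ref{tangent}. Let $\Phi: \M \rightarrow S_n^3$ have the components
$H_i'-H_j'-K'G_k'$. Denote by $\Y$ the set of zeros of $\Phi$ obtained from
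$y_0$ by the following operations, each close to the identity: a linear
substitution in $x,z,w$; multiplication of $K$ by a constant and of the $G_k$
by its inverse; and, when $\kappa=1$, a change of $c_3$. Note that the
condition $\kappa=1$ is open. For a vector tangent to this family one has
\begin{equation}\label{trivial}
\dot H_i=n\,(x_i^{n-1}\dot x_i-w^{n-1}\dot w)
\end{equation}
with linear forms $\dot x_i,\dot w$. These forms are determined by the
$\dot H_i$, and together with $\dot K$ they determine the variations of all
parameters. So $\Y$ is a submanifold near $y_0$. The theorem will follow once
we check the assumptions of lemma \ref{kuranishi}.

{\it Step 2. First order deformations.}
By lemma \ref{tangent}, the space $\Ker d\Phi_{y_0}$ consists of the solutions
of
\begin{equation}\label{linear}
\dot H_i-\dot H_j=\dot KG_k+K\dot G_k
\end{equation}
in which $\dot G_k$ has degree at most one in $w$ and
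$\dot H_i \in (x_i,w)^{n-1}$. Such a solution is determined by the $\dot H_i$
and $\dot K$. Write $\dot H_i=\sum_r w^rh_{i,r}(x,z)$. Then $h_{i,r}$ has
degree $n-r$ and, for $r<n$, is divisible by $x_i^{n-1-r}$.

If $\kappa=2$, let $\epsilon$ be the coefficient of $w^2$ in $\dot K$ and let
$h_{i,2}=x_i^{n-3}\nu_i$. The coefficient of $w^2$ in (\ref{linear}) gives the
equation (\ref{key}) with $\lambda_i=0$, and so $\epsilon=0$ by lemma
\ref{obstruction}. Thus, for either value of $\kappa$, the form $\dot K$ is
the variation of $K$ under an infinitesimal linear substitution. Subtracting
a vector tangent to $\Y$, we may assume that $\dot K=0$.

Now (\ref{linear}) shows that for $r \ge 2$ the form $h_{i,r}$ does not
depend on $i$. For $2 \le r \le n-2$ it is divisible by
$(x_1x_2x_3)^{n-1-r}$, whose degree exceeds $n-r$, and hence it vanishes. The
terms with $r=n-1,n$ can be removed by a variation of $w$. We are left with
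$$\dot H_i=x_i^{n-1}\mu_i+w\,x_i^{n-2}\lambda_i,$$
where $\mu_i,\lambda_i$ are linear forms in $x,z$, and the classes modulo $K$
of $x_i^{n-1}\mu_i$ and of $x_i^{n-2}\lambda_i$ do not depend on $i$.

Restriction to $z=0$ shows that the coefficient of $x$ is the same in all
$\mu_i$, and is the same in all $\lambda_i$. If $\kappa=1$, we remove the
$\mu_i$ by a substitution in $x,z$ preserving the line $z=0$, a change of $c_3$
and a rescaling of $K$. We then remove the coefficient of $x$ in $\lambda_i$
by adding a multiple of $w$ to $x$. If $\kappa=2$, restriction to $x=0$ and
the relations $c_i^n=1$ give $\mu_i=\alpha'x+\beta'c_iz$ and
$\lambda_i=\alpha x+\beta c_i^2z$. Here the $\mu_i$ are removed by rescaling
$x,z$ and $K$. In both cases we arrive at an element of the space $N$ of
vectors with
\begin{equation}\label{normal}
\dot K=0, \qquad \dot H_i=w\,x_i^{n-2}\lambda_i, \qquad
(\lambda_i)\ \text{admissible}.
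\end{equation}

Conversely, every admissible triple defines a solution of (\ref{linear}).
In the coordinates $x_i,z,w$, the monomial $wzx_i^{n-2}$ occurs in
(\ref{normal}) with coefficient $e_i$ and does not occur in (\ref{trivial}).
Therefore
$$\Ker d\Phi_{y_0}=T_{y_0}\Y \oplus N, \qquad \dim N=4-\kappa.$$
The same calculation applies at every point of $\Y$ close to $y_0$. This
verifies assumption a) of lemma \ref{kuranishi}.

{\it Step 3. Second order obstruction.}
Let $(H_k(t),G_k(t),K(t))$ be a curve in $\M$ through $y_0$, with velocity
(\ref{normal}), on which $\Phi=O(t^3)$. Since $\dot K=0$, we have
\begin{equation}\label{quadratic}
\ddot H_i-\ddot H_j=K\ddot G_k+\ddot KG_k.
\end{equation}
We shall compare the coefficients of $w^2$.

Lemma \ref{circulant}, with $U=x_i$, $V=w$, $B=t\lambda_i/n$ and $C=0$, gives
a curve in $\Sigma_n$ through $H_i$ with velocity $\dot H_i$. Its second
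order term agrees with $\ddot H_i$ modulo $(x_i,w)^{n-1}$. Hence the
coefficient of $w^2$ in $\ddot H_i$ is
\begin{equation}\label{first}
\frac{n-3}{2n}\,\lambda_i^2x_i^{n-4}+\frac1n\,x_i^{n-3}\nu_i
\end{equation}
for some linear form $\nu_i$ in $x,z$.

Next, $K\cdot G_k(t)$, with $K$ kept constant, is a curve in $\Sigma_n$
through $x_i^n-x_j^n$ with velocity
$w(x_i^{n-2}\lambda_i-x_j^{n-2}\lambda_j)$. Lemma \ref{circulant} gives
a curve with the same velocity if we take
$$U=x_i+\frac{tp_{ij}w}{n}, \quad V=x_j+\frac{tp_{ji}w}{n}, \quad
B=\frac{tq_{ij}w}{n}, \quad C=\frac{tq_{ji}w}{n}.$$
The tangent space to $\Sigma_n$ at $x_i^n-x_j^n$ consists of forms of degree
at most one in $w$. So the coefficient of $w^2$ in $K\ddot G_k$ can be read
off from the latter curve. It equals $T_{ij}-T_{ji}$, where
\begin{align}
T_{ij}&=\frac{n-1}{2n}\,p_{ij}^2x_i^{n-2}
+\frac{q_{ij}}{n}\big((n-2)p_{ij}x_i^{n-3}x_j+p_{ji}x_i^{n-2}\big)
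+\frac{n-3}{2n}\,q_{ij}^2x_i^{n-4}x_j^2 \notag\\
&=\frac{n-3}{2n}\,\lambda_i^2x_i^{n-4}+\frac1n\,x_i^{n-3}\Lambda_{ij}.
\label{second}
\end{align}

Substitute (\ref{first}) and (\ref{second}) into (\ref{quadratic}). The terms
containing $\lambda_i^2$ and $\lambda_j^2$ cancel, and we obtain (\ref{key}),
with $\epsilon/n$ equal to the coefficient of $w^2$ in $\ddot K$ (which is zero
if $\kappa=1$). Both sides of (\ref{key}) are skew in $i,j$, so it holds for
all ordered pairs. By lemma \ref{obstruction} all $\lambda_i$ vanish. This
verifies assumption b) of lemma \ref{kuranishi}. Hence every solution of
(\ref{system}) close to $y_0$ lies in $\Y$, which proves the theorem.
\end{proof}

\begin{corollary}\label{notlimit}
For $n \ge 5$ the multinet $M(n,c)$ is not a limit of nets.
\end{corollary}

\begin{proof}
Suppose that the classes of a sequence of nets converge to those of $M(n,c)$,
and choose their equations so that they converge to $F_1,F_2,F_3$. The linear
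relation among the $F_k$ is unique up to a factor. Hence, after multiplication
by constants tending to $1$, these equations form split triples converging to
$M(n,c)$. By theorem \ref{rigidity} almost all of them have a base point of
multiplicity $n-\kappa \ge 3$, which is absurd.
\end{proof}

The numbers $2n-1$ and $2n-2$ with $n \ge 5$ exhaust the integers $d \ge 8$.
So corollary \ref{notlimit} and proposition \ref{structure} prove theorem
\ref{main}.

\begin{corollary}
For every $d \ge 8$ the variety of split triples of degree $d$ has an
irreducible component which contains light multinets and contains no nets.
\end{corollary}

\begin{proof}
Take a component through a multinet $M(n,c)$ of degree $d$. Nets form
a Zariski open subset of it. If this subset were non-empty, it would be dense
in the classical topology, contrary to corollary \ref{notlimit}.
\end{proof}

\begin{remark}
Since $\dim\Sigma_d=2d+1$, the expected number of moduli of split triples of
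degree $d$ is
$$3(2d+1)-\binom{d+2}{2}-9=-\frac{(d-2)(d-7)}{2}.$$
Among the degrees $d \ge 2$ it is negative exactly in the range of theorem
\ref{main}. We do not know whether every multinet of degree at most seven is
a limit of nets.
\end{remark}

\section{Examples}\label{examples}

It remains to show that $M(n,c)$ is a limit of nets for $n \le 4$. If $m=1$
it is itself a net. This leaves $(n,\kappa)=(3,1)$, $(4,1)$ and $(4,2)$.

In each case we give products of linear forms $H_k(t),G_k(t)$ and a form
$K(t)$ which satisfy (\ref{system}) and reduce to (\ref{definition}) at $t=0$.
For small $t$ both $(G_k(t))$ and $(H_k(t)G_k(t))$ are then split triples. The
$d^2-m^2$ simple base points of $M(n,c)$ persist, and the remaining base points
are those of $(G_k(t))$. By lemma \ref{basepoint}, we obtain nets as soon as
the three curves $G_k(t)=0$ have no common singular point for small $t \ne 0$.

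\subsection{Degree five}
Let $n=3$, $\kappa=1$, and let $\omega$ be a primitive cube root of unity. Put
$K(t)=z$ and
$$H_i(t)=x_i^3-w^3+t^3z^3+3t\omega^ix_iwz.$$
This is the product of linear forms $A^3+B^3+C^3-3ABC$ with $A=\omega^ix_i$,
$B=-w$, $C=tz$. The form $\ell_k=\omega^ix_i-\omega^jx_j$ divides $G_k$, say
$G_k=\ell_k\ell_k'$, and
$$G_k(t)=\frac{H_i(t)-H_j(t)}{z}=\ell_k\,(\ell_k'+3tw).$$
For $t \ne 0$ the singular point of this conic lies on $\ell_k=0$ and differs
from $O$. The lines $\ell_1=0$ and $\ell_2=0$ meet only at $O$, so there is no
common singular point.

\subsection{Degree seven}
Let $n=4$. Adding a multiple of $z$ to $x$, we may assume that
$c_1+c_2+c_3=0$. Put $s_k=c_i-c_j$. Then $s_i-s_j=-3c_k$, and
$\sigma=3c_k^2+s_k^2=2(c_1^2+c_2^2+c_3^2)$ does not depend on $k$. Let
$$y=tw, \qquad a=\sqrt{1-9t^4}, \qquad b=\sqrt{1-t^4},$$
with $a=b=1$ at $t=0$, and consider the quadratic forms
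\begin{align*}
X_i&=x^2+y^2+2z(ac_ix+bs_iy)+(c_i^2-t^4s_i^2)z^2,\\
W&=w^2-3t^2x^2+\sigma t^2z^2.
\end{align*}
At $t=0$ they become $x_i^2$ and $w^2$. We have
$$X_i \pm W=\frac{\big((1\mp 3t^2)x+ac_iz\big)^2}{1\mp 3t^2}
+\frac{\big((t^2\pm 1)w+tbs_iz\big)^2}{t^2\pm 1}.$$
So $H_i(t)=X_i^2-W^2$ is a product of linear forms. With $\iota=\sqrt{-1}$ we
also have $X_i+X_j=2\ell_k^+\ell_k^-$ and $X_i-X_j=zr_k$, where
\begin{align*}
\ell_k^{\pm}&=x\pm\iota y-\tfrac12(ac_k\pm\iota bs_k)z,\\
r_k&=2as_kx-6bc_ky-(1+3t^4)c_ks_kz.
\end{align*}
Therefore
\begin{equation}\label{quartic}
H_i(t)-H_j(t)=2z\,\ell_k^+\ell_k^-r_k, \qquad
\ell_i^{\pm}-\ell_j^{\pm}=-\tfrac12(as_k\mp 3\iota bc_k)z.
\end{equation}

Assume now that $\kappa=1$, and put $K(t)=z$, $G_k(t)=2\ell_k^+\ell_k^-r_k$. For
small $t$ the $G_k(t)$ are pairwise coprime, and so by (\ref{quartic}) none of
the numbers $as_k\mp 3\iota bc_k$ is zero. Let $t \ne 0$, so that $x,y,z$ are
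coordinates, and let $p$ be a common singular point. For each $k$ one of
$\ell_k^+,\ell_k^-$ vanishes at $p$. Two of the three signs agree, and
(\ref{quartic}) shows that $p$ is the point $(x,y,z)=(1,\pm\iota,0)$. But there
$\ell_k^{\mp}=2$ and $r_k=2(as_k\mp 3\iota bc_k) \ne 0$. So the curve
$G_k(t)=0$ is smooth at $p$, a contradiction.

The nets of order seven obtained in this way contain the net $(G_k(t))$ of
order three. Their Latin squares thus have a subsquare of order three, and by
Lagrange's theorem they do not realize a group.

\subsection{Degree six}
Let $n=4$ and $\kappa=2$. After renumbering and rescaling $z$ we have
$c=(1,-1,\iota)$. We use the formulas of the previous example up to
(\ref{quartic}), letting $c$ vary with $t$:
$$c(t)=(1-g,\,-1-g,\,2g), \qquad g=\frac{\iota a}{3b}.$$
Then $c(0)$ is a translate of $c$. Since $s_3=2$ and $as_3+3\iota bc_3=0$,
formula (\ref{quartic}) gives
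$$\ell_1^-=\ell_2^-, \qquad \ell_1^+-\ell_2^+=-2az.$$
The form $\ell=\ell_1^-$ divides $X_2+X_3$ and $X_1+X_3$, and hence $X_1-X_2$.
Comparing the coefficients of $x$ we get $r_3=4a\ell$. So we can take
$$K(t)=z\ell, \quad G_1(t)=2\ell_1^+r_1, \quad G_2(t)=2\ell_2^+r_2, \quad
G_3(t)=8a\,\ell_3^+\ell_3^-.$$
At a common singular point of these three conics one would have
$\ell_1^+=\ell_2^+=\ell_3^+=\ell_3^-=0$, that is $x=y=z=0$. For $t \ne 0$ there
is no such point. This completes the proof of theorem \ref{sharp}.

\end{document}
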